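\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\PSD}{\mathrm{PSD}}
\newcommand{\tp}{\intercal}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\sxdeg}{sxdeg}

\title{Hyperbolicity Cones of Minor Lifts: an exact description, determinantal inequalities and spectrahedral representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
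The minor lift $P$ of a homogeneous multiaffine stable polynomial $p$ of degree $k$ arises by replacing every monomial with the corresponding principal minor of a symmetric matrix. We determine the hyperbolicity cone of $P$ exactly, in terms of the cone of $p$ and semidefinite conditions of size at most $k$. It follows that a linear inequality among principal minors holds on the cone of $P$ as soon as it holds for the diagonal matrices in that cone. It also follows that the inequalities of Oppenheim and Ostrowski extend to $P$. We prove that the cone of $P$ is spectrahedral if and only if the cone of $p$ is. More generally, a homogeneous linear operator on multiaffine polynomials preserves stability together with spectrahedrality, in the presence of additional variables, if and only if its Borcea--Br\"and\'en symbol has both properties.
\end{abstract}

\maketitle

\section{Introduction}

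Let $f$ be a homogeneous polynomial on a finite-dimensional real vector space $V$ and let $f(a)\neq0$. One calls $f$ \emph{hyperbolic} with respect to $a$ if $t\mapsto f(x-ta)$ is real-rooted for every $x\in V$. The points $x$ for which no root is negative form a closed convex cone, the \emph{hyperbolicity cone} $H(f)$. Its interior is denoted by $H^\circ(f)$. We say that $f$ is \emph{stable on} a nonempty open convex cone if it is hyperbolic with respect to each point of that cone, and we then choose $a$ in that cone. For the positive orthant we just say \emph{stable}, and for the positive definite matrices we say \emph{PSD-stable}.

The basic example is the determinant of a symmetric matrix $X$. Blekherman, Kummer, Sanyal, Shu and Sun \cite{BKSSS} placed it in a large family. The \emph{minor lift} of a multiaffine polynomial $p(x)=\sum_{S\subseteq[n]}c_S\prod_{i\in S}x_i$ is the linear combination of principal minors
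\[
 P(X)\ =\ \sum_{S\subseteq[n]}c_S\det(X_S)\,.
\]
They proved that $P$ is PSD-stable whenever $p$ is homogeneous and stable. For instance, the elementary symmetric polynomial $e_k$ lifts to the sum $E_k$ of all principal $k\times k$ minors.

A central theme of \cite{BKSSS} is the relation between the cones $H(p)$ and $H(P)$. One direction is understood there: $H(p)$ is both the diagonal section and the diagonal projection of $H(P)$. In this paper we settle the other direction, by constructing $H(P)$ from the convex set $H(p)$ alone. The construction shows that linear inequalities among principal minors on $H(P)$ can be tested on diagonal matrices. It also gives a general method for extending determinantal inequalities from $\det$ to $P$.

Our main application concerns the generalized Lax conjecture, which predicted that every hyperbolicity cone is \emph{spectrahedral}, that is, of the form $\{x: L(x)\succeq0\}$ for a linear pencil $L$ of real symmetric matrices. The conjecture holds in three variables \cite{HV,LPR} and for strictly hyperbolic polynomials \cite{KN}. It was recently disproved by OpenAI \cite{OpenAI1}, who also found a hyperbolicity cone that is not even a linear image of a spectrahedral cone \cite{OpenAI2}. It is therefore natural to ask which constructions of hyperbolic polynomials preserve spectrahedrality. We answer this for homogeneous linear operators on multiaffine polynomials. The answer has the same form as the classification of stability preservers by Borcea and Br\"and\'en \cite{BB}, and it applies in particular to the minor lift. Precise statements are given in the next section.

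\section{The results in detail}\label{sec:results}

Throughout, $p\in\R[x_1,\dots,x_n]$ is homogeneous, multiaffine and stable of degree $k\ge1$, with $p(\one)>0$. The minor lifts of $p$ and $q$ are written $P$ and $Q$. All matrices at which they are evaluated are real symmetric. For $S\subseteq[n]$ we put $\partial^S=\prod_{i\in S}\partial/\partial x_i$, and $\R^S$ is the span of the standard basis vectors $\delta_i$ with $i\in S$. Finally let
\[
 \cI(p)\ =\ \{S\subseteq[n]: \partial^Sp\neq0\}\,.
\]
The sets in $\cI(p)$ have at most $k$ elements.

\subsection{The cone of a minor lift}

Let $\PSD_k$ be the cone of \emph{$k$-locally PSD} matrices, those whose principal $k\times k$ submatrices are all positive semidefinite. By \cite[Thm.~2.1]{BKSSS} and convexity, a matrix $A$ lies in $H(P)$ if $A-\Diag(y)\in\PSD_k$ for some $y\in H(p)$. This condition is not necessary. We obtain a necessary and sufficient one by letting $y$ depend on the submatrix in a restricted way.

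\begin{defi}
A family $(y^S)_{S\subseteq[n]}$ of vectors in $\R^n$ is \emph{adapted} if, for each $i$, the coordinate $y^S_i$ depends only on $S\cap\{1,\dots,i-1\}$.
\end{defi}

\begin{theorem}\label{thm:cone}
A matrix $A$ lies in $H(P)$ if and only if there is an adapted family $(y^S)$ such that
\begin{equation}\label{eq:win}
 y^S\in\overline{H(p)+\R^S}\qquad\text{and}\qquad \bigl(A-\Diag(y^S)\bigr)_S\succeq0
\end{equation}
for every $S\in\cI(p)$.
\end{theorem}

An adapted family is a strategy in a game of $n$ rounds. In round $i$ the first player names a number $y_i$, and the second player then decides whether to put $i$ into $S$, subject to $S\in\cI(p)$. The theorem says that $A\in H(P)$ exactly when the first player can enforce \eqref{eq:win}.

Schur's half of the Schur--Horn theorem states that, among matrices with a given spectrum, a linear function of the diagonal entries is extremal at a diagonal matrix. In \cite{BKSSS} the same is conjectured for every homogeneous linear combination of principal minors. We prove the corresponding statement for hyperbolicity cones.

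\begin{theorem}[Schur--Horn theorem for hyperbolicity cones]\label{thm:schurhorn}
Let $q$ be any multiaffine polynomial, not necessarily homogeneous or stable. Then
\[
 \inf_{A\in H(P)}Q(A)\ =\ \inf_{y\in H(p)}q(y)\,.
\]
\end{theorem}

For $p=e_k$ the left-hand infimum runs over all matrices whose eigenvalues lie in $H(e_k)$. So the conjectured conclusion holds for this union of isospectral orbits. We do not prove it for individual orbits.

\begin{cor}\label{cor:monotone}
Let $p$ and $q$ be homogeneous, multiaffine and stable, of any degrees. Then $H(P)\subseteq H(Q)$ if and only if $H(p)\subseteq H(q)$.
\end{cor}

\subsection{Determinantal inequalities}

Write $A\circ C$ for the entrywise product. Let $M(A)$ be the matrix with the same diagonal as $A$ and with off-diagonal entries $-|A_{ij}|$. We recall two classical results \cite{Opp,Ost}.

\begin{theorem*}[Oppenheim's inequality]
If $A,C\succeq0$ and $C$ has unit diagonal, then $A\circ C\succeq0$ and $\det(A\circ C)\ge\det(A)$.
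\end{theorem*}

\begin{theorem*}[Ostrowski's inequality]
If $M(A)\succeq0$, then $A\succeq0$ and $\det(A)\ge\det(M(A))$.
\end{theorem*}

Both extend to minor lifts by a single principle. We write $A\le_kB$ if, for every $S$ with $|S|\le k$ and every diagonal matrix $D$, the relation $A_S\succeq D$ implies $B_S\succeq D$.

\begin{theorem}\label{thm:comparison}
If $A\le_kB$ and $A\in H(P)$, then $B\in H(P)$ and $P(B)\ge P(A)$.
\end{theorem}

\begin{cor}[Hyperbolic Oppenheim and Ostrowski inequalities]\label{cor:oppenheim}
\leavevmode
\begin{enumerate}
\item Let $A\in H(P)$ and let $C\in\PSD_k$ have unit diagonal. Then $A\circ C\in H(P)$ and $P(A\circ C)\ge P(A)$.
\item If $M(A)\in H(P)$, then $A\in H(P)$ and $P(A)\ge P(M(A))$.
\end{enumerate}
\end{cor}

When $C$ is a direct sum of all-ones blocks, part (1) is the hyperbolic Fischer--Hadamard inequality of \cite{BKSSS}. Zhang \cite{Zhang} reproved that inequality by averaging over sign changes. Such averages produce only those $C$ that are convex combinations of rank one $\pm1$ matrices. Here $C$ need not even be positive semidefinite.

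\subsection{Spectrahedral representations}

The \emph{semidefinite extension degree} $\sxdeg(K)$ of a convex set $K$ is the least $d$ such that $K$ is a linear image of a set defined by finitely many linear matrix inequalities of size at most $d$ \cite{Averkov}. If there is no such $d$, it is $\infty$. The sets with finite extension degree are the \emph{spectrahedral shadows}.

\begin{theorem}\label{thm:lax}
\leavevmode
\begin{enumerate}
\item The cone $H(P)$ is spectrahedral if and only if $H(p)$ is. In that case there are real matrices $K_1,\dots,K_r$ with $H(P)=\{X:\sum_jK_jXK_j^\tp\succeq0\}$.
\item We have $\sxdeg H(P)=\max\{k,\sxdeg H(p)\}$. In particular, $H(P)$ is a spectrahedral shadow if and only if $H(p)$ is.
\end{enumerate}
\end{theorem}

Some hypothesis on $p$ is unavoidable. After choosing a basis in the open cone and polarizing \cite[\S2.5]{COSW}, any hyperbolicity cone becomes a linear section of some $H(p)$. This includes the cones of \cite{OpenAI1,OpenAI2}. Here are two families for which the hypothesis holds.

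\begin{cor}\label{cor:examples}
The cone $H(P)$ is spectrahedral and has semidefinite extension degree exactly $k$ in each of the following cases:
\begin{enumerate}
\item $p=\det(\sum_ix_ib_ib_i^\tp)$ with $b_i\in\R^k$, for example the spanning tree polynomial of a connected graph;
\item $[n]$ can be partitioned into at most three blocks so that $p$ is symmetric in the variables of each block.
\end{enumerate}
\end{cor}

Kummer \cite{Kummer} proved that $H(E_k)$ is spectrahedral. The corollary adds that it has a semidefinite lift with blocks of size at most $k$, whatever the value of $n$. The six-variable cubic of \cite[Sect.~6]{BKSSS} is a restriction of a minor lift as in case (1). Its cone is therefore spectrahedral, although none of its powers is a definite determinant.

We now pass from the minor lift to general operators. Let $T$ be a linear map from the multiaffine polynomials in $x_1,\dots,x_n$ to the polynomials on a real vector space $W$, and fix a nonempty open convex cone $\Gamma\subseteq W$. We let $T$ act on polynomials with further variables by treating these as constants. The \emph{symbol} of $T$ is the polynomial
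\[
 G_T\ =\ T\Bigl(\prod_{i=1}^n(x_i+y_i)\Bigr)
\]
on $W\times\R^n$. We call $T$ \emph{homogeneous} if $G_T$ is nonzero and homogeneous. The symbol of the minor lift is $\det(X+\Diag(y))$.

Let $\cC$ be one of the following classes of cones: the spectrahedral cones, the spectrahedral shadows, or the cones with $\sxdeg\le d$ for a fixed $d\ge1$. A homogeneous polynomial is \emph{$\cC$-stable} on a cone if it is stable on that cone and its hyperbolicity cone belongs to $\cC$.

\begin{theorem}\label{thm:preservers}
For a homogeneous operator $T$ the following are equivalent:
\begin{enumerate}
\item For every $m\ge0$ and every polynomial $g(x,z)$ that is multiaffine in $x$ and $\cC$-stable on $\R^n_{>0}\times\R^m_{>0}$, the polynomial $Tg$ is zero or $\cC$-stable on $\Gamma\times\R^m_{>0}$.
\item The symbol $G_T$ is $\cC$-stable on $\Gamma\times\R^n_{>0}$.
\end{enumerate}
\end{theorem}

Spectrahedrality was previously established for particular families, among them elementary symmetric polynomials \cite{Branden}, matching polynomials \cite{Amini} and the $E_k$ \cite{Kummer}. Closest to our work is Sra's theorem on mixed determinants \cite{Sra}. Sra reads rank one logarithmic derivatives as extreme eigenvalues and adds them by a tensor sum, a device that also appears in \cite{NPS}. Lemma~\ref{lem:eliminate} is a reformulation of that device. We apply it to an arbitrary spectrahedral hyperbolicity cone, and we recover Sra's spectrahedrality theorem in Remark~\ref{rem:sra}.

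\section{Derivatives in Directions of Rank One}\label{sec:rankone}

This section contains the general statement from which all our results are derived. Fix $a\in V$. Hyperbolic polynomials are taken to be hyperbolic with respect to $a$ and positive at $a$. It is convenient to admit the zero polynomial as well, with $H(0)=H^\circ(0)=V$. We write $D_u$ for the derivative in direction $u$.

\begin{lemma}\label{lem:garding}
Let $f\neq0$ be hyperbolic and let $u\in H(f)$.
\begin{enumerate}
\item The cone $H^\circ(f)$ is convex, and it is the connected component of $\{f\ne0\}$ containing $a$. The polynomial $f$ is hyperbolic with respect to each point of $H^\circ(f)$, with the same cone.
\item Either $D_uf=0$, or $D_uf$ is hyperbolic and positive on $H^\circ(f)$. In both cases $H(f)\subseteq H(D_uf)$.
\item We have $D_uf=0$ if and only if $-u\in H(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
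Part (1), and part (2) for $u\in H^\circ(f)$, are classical \cite{Garding,Renegar}. Recall also that stability on an open convex cone $\Gamma$ is equivalent to having no zeros in $V+\mathrm{i}\Gamma$. For general $u$, Hurwitz's theorem applied to $D_{u+\varepsilon a}f$ shows that $D_uf$ is zero or has no zeros in $V+\mathrm{i}H^\circ(f)$. It is nonnegative on $H^\circ(f)$ by continuity, and (2) follows.

If $D_uf=0$, then $f$ and $H(f)$ are invariant under translation along $u$, so $-u\in H(f)$. If $-u\in H(f)$, then both $D_uf$ and $-D_uf$ are nonnegative on $H^\circ(f)$ by (2), so $D_uf=0$.
\end{proof}

We call $u$ a \emph{rank one direction} for $f$ if $u\in H(f)$ and $D_u^2f=0$; the case $D_uf=0$ is allowed. By Lemma~\ref{lem:garding}, such a vector is also a rank one direction for $D_vf$ whenever $v\in H(f)$.

\begin{lemma}\label{lem:one}
Let $u$ be a rank one direction for $f$ with $g=D_uf\ne0$. Then
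\[
 H^\circ(f)=\{x\in H^\circ(g):f(x)>0\}\qquad\text{and}\qquad H^\circ(g)=H^\circ(f)+\R u\,.
\]
\end{lemma}

\begin{proof}
Both $g$ and $H^\circ(g)$ are invariant along $u$, and $f(x+tu)=f(x)+tg(x)$. Hence $\Omega=\{x\in H^\circ(g):f(x)>0\}$ is the image of $H^\circ(g)\times\R_{>0}$ under the continuous map
\[
 (x,t)\ \longmapsto\ x+\Bigl(t-\frac{f(x)}{g(x)}\Bigr)u\,.
\]
So $\Omega$ is connected and $\Omega+\R u=H^\circ(g)$. As $\Omega$ contains $H^\circ(f)$ and avoids the zeros of $f$, it equals $H^\circ(f)$.
\end{proof}

A sum of two polynomials with a common interlacer has its extreme root between those of the summands. This is the mechanism behind interlacing families \cite{MSS} and the permutation property of \cite{BKSSS}. The next lemma turns this bound into an identity, by sliding along a line on which the sum is constant.

\begin{lemma}\label{lem:two}
Let $u,v$ be rank one directions for $f$ and put $w=u-v$. Then
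\[
 H(D_uf+D_vf)\ =\ \bigl(H(D_uf)\cap H(D_vf)\bigr)+\R w\,,
\]
and the same holds with $H^\circ$ in place of $H$.
\end{lemma}

\begin{proof}
Put $b=D_uf$, $c=D_vf$ and $r=D_uD_vf$.

Suppose first that $r=0$. Then $b$ and $c$ are invariant along both $u$ and $v$, which proves the claim if one of them is zero. Otherwise $b+c\ne0$, and $u+v$ is a rank one direction. Lemma~\ref{lem:one} and the invariance show that $H^\circ(b)$, $H^\circ(c)$ and $H^\circ(b+c)$ all equal $H^\circ(f)+\R u+\R v$. The claim follows again.

Now let $r\neq0$. We have $r=D_vb=D_uc=D_u(b+c)$, and $r$ is invariant along $u$ and $v$. By Lemma~\ref{lem:one}, the cones $H^\circ(b)$, $H^\circ(c)$ and $H^\circ(b+c)$ are the subsets of $H^\circ(r)$ on which $b$, $c$ and $b+c$, respectively, are positive. For $x\in H^\circ(r)$ we have $r(x)>0$ and
\[
 b(x+tw)=b(x)-t\,r(x),\qquad c(x+tw)=c(x)+t\,r(x)\,.
\]
Some $t$ makes both numbers positive if and only if $b(x)+c(x)>0$. This is the assertion for open cones.

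The cone $K=H(b)\cap H(c)$ is the closure of $H^\circ(b)\cap H^\circ(c)$, so it remains to see that $K+\R w$ is closed. For this it suffices that $K\cap\R w=\{0\}$. If $w\in H(b)$, then $-v\in H(b)$ because $b$ is invariant along $u$, and Lemma~\ref{lem:garding}(3) gives $r=0$, a contradiction. In the same way $-w\notin H(c)$.
\end{proof}

Let $u_1,v_1,\dots,u_n,v_n$ be rank one directions for $f$. We define
\begin{equation}\label{eq:h}
 f_S=\prod_{i\in S}D_{u_i}\prod_{i\notin S}D_{v_i}\,f
 \qquad\text{and}\qquad
 h=\prod_{i=1}^n(D_{u_i}+D_{v_i})\,f=\sum_{S\subseteq[n]}f_S\,.
\end{equation}
The polynomial $h$ is invariant along each $w_i=u_i-v_i$, because $(D_{u_i}^2-D_{v_i}^2)f=0$. Given $x\in V$ and an adapted family $(y^S)$, we write $x_S=x+\sum_iy_i^Sw_i$.

\begin{theorem}\label{thm:general}
Let $x\in V$.
\begin{enumerate}
\item Every adapted family satisfies $h(x)=\sum_Sf_S(x_S)$.
\item We have $x\in H(h)$ if and only if some adapted family satisfies $x_S\in H(f_S)$ for all $S$.
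\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $g=\prod_{i\ge2}(D_{u_i}+D_{v_i})f$. Then $u_1$ and $v_1$ are rank one directions for $g$, and $h=D_{u_1}g+D_{v_1}g$. For every $t\in\R$ we have
\[
 h(x)=(D_{u_1}g)(x+tw_1)+(D_{v_1}g)(x+tw_1)\,.
\]
By Lemma~\ref{lem:two}, $x\in H(h)$ if and only if $x+tw_1\in H(D_{u_1}g)\cap H(D_{v_1}g)$ for some $t$.

The polynomials $D_{u_1}g$ and $D_{v_1}g$ arise from $D_{u_1}f$ and $D_{v_1}f$ by the construction \eqref{eq:h} with the remaining $n-1$ pairs. An adapted family for $[n]$ consists of a number $t=y_1$ and two unrelated adapted families for $\{2,\dots,n\}$, one used when $1\in S$ and one when $1\notin S$. Both claims now follow from the induction hypothesis at the point $x+tw_1$.
\end{proof}

\section{The Cone of a Minor Lift}\label{sec:cone}

We now specialize Theorem~\ref{thm:general} to obtain Theorems~\ref{thm:cone} and~\ref{thm:schurhorn}. On the space of pairs $(y,X)$ of a vector and a symmetric matrix we take
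\begin{equation}\label{eq:setup}
 f(y,X)=p(y)\det(X),\qquad a=(\one,I),\qquad u_i=(\delta_i,0),\qquad v_i=(0,\delta_i\delta_i^\tp)\,.
\end{equation}
The $u_i$ and $v_i$ are rank one directions, and $f_S=\partial^Sp(y)\det(X_S)$. Since $\partial^Sp(0)=c_S$, we get $h(0,X)=P(X)$. Invariance along the $w_i$ gives $h(y,X)=P(X+\Diag(y))$. In particular $h((0,A)-ta)=P(A-2tI)$. So $A\in H(P)$ if and only if $(0,A)\in H(h)$, and likewise for the open cones.

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Apply Theorem~\ref{thm:general}(2) to $x=(0,A)$, for which $x_S=(y^S,A-\Diag(y^S))$. If $S\notin\cI(p)$, then $f_S=0$ and there is no condition. If $S\in\cI(p)$, then
\[
 H(f_S)=H(\partial^Sp)\times\{X:X_S\succeq0\}\,,
\]
and repeated use of Lemma~\ref{lem:one} gives $H(\partial^Sp)=\overline{H(p)+\R^S}$.
\end{proof}

\begin{example}
Let $p=e_2(x_1,x_2,x_3)$ and $A=I+\beta(\delta_1\delta_2^\tp+\delta_2\delta_1^\tp)$. Then $P(A-tI)=3(1-t)^2-\beta^2$, so $A\in H(P)$ exactly when $\beta^2\le3$. For these $\beta$ a winning strategy is to play $y_1=-\frac12$, then $y_2=-1$ if $1\in S$ and $y_2=1$ otherwise, and finally $y_3=1$.

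A constant family works only for $\beta^2\le1$. Indeed, \eqref{eq:win} forces $y_3\le1$ and hence $(y_1,y_2,1)\in H(p)$. This gives $(1+y_1)(1+y_2)\ge1$ with positive factors, so $y_1+y_2\ge0$. As $y_1,y_2\le1$, we obtain $\beta^2\le(1-y_1)(1-y_2)\le1$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:schurhorn}]
If $y\in H(p)$, then $\Diag(y)\in H(P)$ and $Q(\Diag(y))=q(y)$. This gives one inequality. For the other we may subtract a constant from $q$. It thus suffices to show that $q\ge0$ on $H(p)$ implies $Q\ge0$ on $H(P)$.

We claim that $\partial^Sq\ge0$ on $H(\partial^Sp)$ for $S\in\cI(p)$, and that $\partial^Sq=0$ for $S\notin\cI(p)$. This holds for $S=\emptyset$. Assume it for $S$ and let $S'=S\cup\{i\}$ with $i\notin S$. If $S\notin\cI(p)$, then the claim for $S'$ is clear. Otherwise, since $\delta_i\in H(\partial^Sp)$,
\begin{equation}\label{eq:slope}
 \partial^Sq(y)+t\,\partial^{S'}q(y)\ =\ \partial^Sq(y+t\delta_i)\ \ge\ 0
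\end{equation}
for all $y\in H(\partial^Sp)$ and $t\ge0$. Hence $\partial^{S'}q\ge0$ on $H(\partial^Sp)$. This polynomial does not involve $y_i$, so it is nonnegative on the closure of $H(\partial^Sp)+\R\delta_i$. If $S'\in\cI(p)$, that closure is $H(\partial^{S'}p)$. If $S'\notin\cI(p)$, then $H(\partial^Sp)$ is invariant along $\delta_i$. So \eqref{eq:slope} holds for all real $t$, and $\partial^{S'}q$ vanishes on a set with nonempty interior. This proves the claim.

Now let $A\in H(P)$ and take an adapted family as in Theorem~\ref{thm:cone}. The proof of Theorem~\ref{thm:general}(1) uses only the relations $D_{u_i}^2f=D_{v_i}^2f=0$. It therefore applies to $q(y)\det(X)$ and yields
\[
 Q(A)\ =\ \sum_{S\subseteq[n]}\partial^Sq(y^S)\,\det\bigl((A-\Diag(y^S))_S\bigr)\,.
\]
By the claim and \eqref{eq:win}, every summand is nonnegative.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:monotone}]
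Suppose that $H(p)\subseteq H(q)$, and normalize so that $q(\one)>0$. Each $D_\one^jq$ is nonnegative on $H(p)$, and its minor lift is $D_I^jQ$. For $A\in H(P)$, Theorem~\ref{thm:schurhorn} thus shows that the nonzero polynomial $t\mapsto Q(A+tI)$ has nonnegative coefficients. It has no positive root, so $A\in H(Q)$. The converse follows by restricting to diagonal matrices.
\end{proof}

\section{Hyperbolic Oppenheim and Ostrowski Inequalities}

Here we prove Theorem~\ref{thm:comparison}. The statement about cones is immediate from Theorem~\ref{thm:cone}. To compare values, we encode quotients of consecutive derivatives of $P$ in the cones of larger minor lifts.

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
An adapted family that satisfies \eqref{eq:win} for $A$ also satisfies it for $B$. Hence $B\in H(P)$. The same argument applies to every stable minor lift of degree at most $k$.

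Adding $\varepsilon I$ to both matrices preserves the relation $\le_k$. By continuity we may therefore assume that $A,B\in H^\circ(P)$. Fix $0\le j<k$ and put $q=D_\one^jp$ and $\tilde q=q+x_0D_\one q$. The polynomial $\tilde q$ is homogeneous and multiaffine of degree $k-j$. It is also stable. Indeed, let $x_0$ and all coordinates of $x$ lie in the open upper half-plane. The roots of $t\mapsto q(x+t\one)$ then lie in the lower half-plane. So $1/x_0+D_\one q(x)/q(x)$ has negative imaginary part, and $\tilde q(x_0,x)\neq0$.

Let $\tilde Q$ be the minor lift of $\tilde q$. Its derivative with respect to the entry $X_{00}$ is $D_IQ(X_{[n]})$, and on block diagonal matrices
\[
 \tilde Q(t\oplus A)=Q(A)+t\,D_IQ(A)\,.
\]
Both $A$ and $B$ lie in $H^\circ(D_IQ)$. By Lemma~\ref{lem:one}, we have $t\oplus A\in H(\tilde Q)$ for all $t>-Q(A)/D_IQ(A)$. Since $t\oplus A\le_kt\oplus B$, the first paragraph gives $t\oplus B\in H(\tilde Q)$ for these $t$. Thus $Q(B)+t\,D_IQ(B)\ge0$ for these $t$, and we conclude that
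\[
 \frac{D_I^jP(B)}{D_I^{j+1}P(B)}\ \ge\ \frac{D_I^jP(A)}{D_I^{j+1}P(A)}\ >\ 0\,.
\]
Multiply these inequalities for $j=0,\dots,k-1$. As $D_I^kP$ is a positive constant, we get $P(B)\ge P(A)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:oppenheim}]
Let $|S|\le k$ and let $D$ be diagonal. We have $(A\circ C)_S-D=(A_S-D)\circ C_S$, so the Schur product theorem gives $A\le_kA\circ C$. For a vector $\xi$ with entrywise absolute value $|\xi|$ we have $\xi^\tp(A_S-D)\xi\ge|\xi|^\tp(M(A)_S-D)|\xi|$. This gives $M(A)\le_kA$. Now apply Theorem~\ref{thm:comparison}.
\end{proof}

\section{Elimination in Linear Matrix Inequalities}

The description in Theorem~\ref{thm:general} involves auxiliary variables. In this section we remove them and prove Theorem~\ref{thm:lax}.

We use two elementary facts. First, a spectrahedral cone with nonempty interior has a pencil that is positive definite exactly on that interior. To obtain one, note that the kernel at an interior point is contained in the kernel at every point, and restrict to its orthogonal complement. Conversely, if $\{L\succ0\}$ is nonempty, then its closure is $\{L\succeq0\}$. We allow the pencil of size zero, which defines the whole space. Second, for symmetric matrices $L$ and $N\succeq0$, a Schur complement shows that
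\begin{equation}\label{eq:finsler}
 L+tN\succ0\text{ for some }t\in\R\quad\Longleftrightarrow\quad L\text{ is positive definite on }\ker N.
\end{equation}

The next lemma is a matrix form of one step of Fourier--Motzkin elimination.

\begin{lemma}\label{lem:eliminate}
For $i=1,2$ let $L_i$ and $N_i$ be symmetric matrices of size $s_i$, with $N_i\succeq0$ and $N_i\ne0$. The following are equivalent:
\begin{enumerate}
\item There is $t\in\R$ with $L_1+tN_1\succ0$ and $L_2-tN_2\succ0$.
\item The matrix $R=L_1\otimes N_2+N_1\otimes L_2$ is positive definite on $(\ker N_1\otimes\ker N_2)^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $R$ annihilates $Z=\ker N_1\otimes\ker N_2$. So (2) says that $R\succeq0$ and $\ker R=Z$.

Assume (1). Then $R=(L_1+tN_1)\otimes N_2+N_1\otimes(L_2-tN_2)$ is a sum of two positive semidefinite matrices. Their kernels $\R^{s_1}\otimes\ker N_2$ and $\ker N_1\otimes\R^{s_2}$ intersect in $Z$.

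Assume (2). Evaluating the quadratic form of $R$ at $\xi\otimes\eta$ with $0\neq\xi\in\ker N_1$ and $\eta\notin\ker N_2$ shows that $L_1$ is positive definite on $\ker N_1$. Likewise $L_2$ is positive definite on $\ker N_2$. By \eqref{eq:finsler}, and since $N_i\ne0$, the set of $t$ with $L_i-tN_i\succ0$ is an interval $(-\infty,\mu_i)$ with $\mu_i\in\R$. The matrix $L_i-\mu_iN_i$ has a null vector $\xi_i\ne0$, which cannot lie in $\ker N_i$. Evaluating at $\xi_1\otimes\xi_2$ gives
\[
 0\ <\ (\mu_1+\mu_2)\,(\xi_1^\tp N_1\xi_1)\,(\xi_2^\tp N_2\xi_2)\,.
\]
So $-\mu_1<\mu_2$, and any $t$ strictly between these numbers satisfies (1).
\end{proof}

Recall that a linear map on symmetric matrices is \emph{completely positive} if it has the form $Y\mapsto\sum_jK_jYK_j^\tp$. Compression to a subspace and the tensor product with a fixed positive semidefinite matrix are of this form. So are sums and compositions of such maps.

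\begin{prop}\label{prop:pencil}
Let $f$ and $h\ne0$ be as in \eqref{eq:h}, and suppose that $H^\circ(f)=\{L\succ0\}$ for a pencil $L$ of size $s$. Then $H^\circ(h)=\{x:\Psi(L(x))\succ0\}$ for a completely positive map $\Psi$ with values of size at most $s^{2^n}$.
\end{prop}

\begin{proof}
Rank one directions persist under differentiation, so it suffices to treat a single pair $u,v$. For $z\in H(f)$ let $L_z$ be the compression of $L$ to $\ker L(z)$. If $z$ is a rank one direction with $D_zf\neq0$, then Lemma~\ref{lem:one} and \eqref{eq:finsler} give
\begin{equation}\label{eq:compress}
 H^\circ(D_zf)=\{L_z\succ0\}\,.
\end{equation}
If $D_uD_vf=0$, then $u+v$ is a rank one direction, and we take the pencil $L_{u+v}$.

Let $D_uD_vf\ne0$. We have $L_u(u)=0$ and $L_v(v)=0$. By Lemma~\ref{lem:two} and \eqref{eq:compress}, a point $x$ lies in $H^\circ(h)$ if and only if there is $t$ with
\[
 L_v(x)+tL_v(u)\succ0\qquad\text{and}\qquad L_u(x)-tL_u(v)\succ0\,.
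\]
The matrices $L_v(u)$ and $L_u(v)$ are positive semidefinite. If $L_v(u)$ were zero, then $-u\in H(D_vf)$, and $D_uD_vf=0$ by Lemma~\ref{lem:garding}(3). So $L_v(u)\ne0$, and similarly $L_u(v)\ne0$. By Lemma~\ref{lem:eliminate}, a fixed compression of
\[
 L_v(x)\otimes L_u(v)+L_v(u)\otimes L_u(x)
\]
is positive definite exactly on $H^\circ(h)$. It has size at most $s^2$ and is a completely positive image of $L(x)$.
\end{proof}

For semidefinite lifts we use that the extension degree does not increase under linear images, linear preimages and closures, and that for a finite intersection or product it is at most the maximum over the terms \cite[\S1]{Scheiderer}. Adding a linear subspace to a set is the preimage of a linear image, so it is covered as well. We also use that the cone of positive semidefinite $k\times k$ matrices has extension degree $k$ \cite{Averkov}.

\begin{proof}[Proof of Theorem~\ref{thm:lax}]
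The cone $H(p)$ is the diagonal section of $H(P)$. This gives the necessity in (1) and the bound $\sxdeg H(P)\ge\sxdeg H(p)$.

If $H^\circ(p)=\{L_0\succ0\}$, we apply Proposition~\ref{prop:pencil} to \eqref{eq:setup} with $L(y,X)=L_0(y)\oplus X$. We find that $H^\circ(P)=\{X:\Psi(0\oplus X)\succ0\}$, and taking closures proves (1).

Theorem~\ref{thm:cone} exhibits $H(P)$ as a projection of a set defined by three kinds of conditions: linear equations, membership in the cones $\overline{H(p)+\R^S}$, and linear matrix inequalities of size at most $k$. Hence $\sxdeg H(P)\le\max\{k,\sxdeg H(p)\}$.

Finally choose $S$ with $c_S\ne0$, so that $|S|=k$. On the space of matrices supported on $S\times S$ we have $P=c_S\det(X_S)$. The matrix $\sum_{i\in S}\delta_i\delta_i^\tp$ lies in $H(P)$ and is not a zero of $P$, so it lies in $H^\circ(P)$. The section of $H(P)$ by this space is therefore the cone of positive semidefinite $k\times k$ matrices. Thus $\sxdeg H(P)\ge k$.
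\end{proof}

\section{Stability Preservers and Spectrahedrality}

It remains to prove Theorem~\ref{thm:preservers} and Corollary~\ref{cor:examples}. Each of the classes $\cC$ contains the polyhedral cones and is closed under products and linear sections.

\begin{prop}\label{prop:classes}
Let $f$ and $h\neq0$ be as in \eqref{eq:h}. If $H(f)\in\cC$, then $H(h)\in\cC$.
\end{prop}

\begin{proof}
For spectrahedral cones this is Proposition~\ref{prop:pencil}. By Lemma~\ref{lem:one}, each $H(f_S)$ is the closure of the sum of $H(f)$ and a linear subspace. Theorem~\ref{thm:general}(2) then shows that $\sxdeg H(h)\le\sxdeg H(f)$, which covers the other classes.
\end{proof}

As in \cite{BB}, we recover an operator from its symbol by differentiation.

\begin{proof}[Proof of Theorem~\ref{thm:preservers}]
The polynomial $\prod_i(x_i+z_i)$ is stable with a polyhedral cone. Applying (1) to it gives (2).

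Assume (2), and let $g$ be as in (1) with $Tg\neq0$. Put $f(x,z,w,y)=g(x,z)\,G_T(w,y)$. After a change of sign if necessary, $f$ is hyperbolic and positive on its open cone, and $H(f)=H(g)\times H(G_T)\in\cC$. The coordinate directions $u_i$ of $x_i$ and $v_i$ of $y_i$ are rank one directions. Let $h$ be as in \eqref{eq:h}. The coefficient of $\prod_{i\notin S}y_i$ in $G_T$ is $T(\prod_{i\in S}x_i)$, and so
\[
 h(0,z,w,0)\ =\ \sum_{S\subseteq[n]}(\partial_x^Sg)(0,z)\cdot T\Bigl(\prod_{i\in S}x_i\Bigr)(w)\ =\ (Tg)(w,z)\,.
\]
In particular $h\ne0$, and $H(h)\in\cC$ by Proposition~\ref{prop:classes}.

Let $U$ be the set of points $(0,z,w,0)$ with $z\in\R^m_{>0}$ and $w\in\Gamma$. It is convex, open in the subspace $\{x=y=0\}$, and contained in $H(f)\subseteq H(h)$. Since $Tg\neq0$, some point of $U$ is not a zero of $h$ and thus lies in $H^\circ(h)$. A relatively open convex subset of a closed convex set that meets the interior is contained in the interior. So $U\subseteq H^\circ(h)$. Therefore $Tg$ is stable on $\Gamma\times\R^m_{>0}$, and $H(Tg)$ is the section of $H(h)$ by $\{x=y=0\}$. This section belongs to $\cC$.
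\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
By Theorem~\ref{thm:lax} it suffices to show that $H(p)$ is spectrahedral with $\sxdeg H(p)\le k$. In case (1) this is clear, since $H(p)=\{x:\sum_ix_ib_ib_i^\tp\succeq0\}$. It is also clear for $k=1$.

Consider case (2) with $k\ge2$ and blocks $B_1,B_2,B_3$, some possibly empty. Normalize so that $p(\one)=1$, and substitute $x_i=s_j$ for $i\in B_j$. The resulting ternary form is stable. By the Helton--Vinnikov theorem \cite{HV,LPR} it equals $\det(s_1A_1+s_2A_2+s_3A_3)$ for symmetric $k\times k$ matrices with $A_1+A_2+A_3=I$. Its cone contains the orthant, so $A_j\succeq0$. The rank of $A_j$ is the degree of $t\mapsto\det(I+tA_j)$, which is at most $|B_j|$. We can thus write $A_j=\sum_{i\in B_j}b_ib_i^\tp$.

Put $q=\det(\sum_ix_ib_ib_i^\tp)$. A multiaffine polynomial that is symmetric in each block is determined by the above substitution. Hence $p$ is the average of $q$ over all permutations that preserve each block. The sum of all elements of a symmetric group is a product of factors $1+\lambda\tau$, with $\lambda>0$ and $\tau$ a transposition; see \cite[Sect.~8]{BKSSS}. For $\tau=(12)$, the symbol of the operator $1+\lambda\tau$ is
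\[
 (1+\lambda)\,\det\bigl(\Diag(x_1,x_2)+O\Diag(y_1,y_2)O^\tp\bigr)\prod_{i\ge3}(x_i+y_i)\,,
\]
where $O$ is a rotation by an angle $\theta$ with $\tan^2\theta=\lambda$. This polynomial is stable, and its cone is spectrahedral with extension degree at most $2\le k$. The same holds for every transposition. Starting from $q$, we apply Theorem~\ref{thm:preservers} to each factor in turn and obtain the claim for $p$.
\end{proof}

\begin{remark}\label{rem:sra}
The mixed determinant is $\eta_m(X_1,\dots,X_m)=\sum\prod_j\det((X_j)_{S_j})$, where the sum runs over the ordered partitions $(S_1,\dots,S_m)$ of $[n]$ into possibly empty sets. Take $f=\eta_{m-1}(X_1,\dots,X_{m-1})\det(X_m)$, and let $u_i$ and $v_i$ be the directions of the $i$-th diagonal entries of $X_1$ and $X_m$. Then $h=\eta_m$. Induction on $m$ and Proposition~\ref{prop:pencil} show that $H(\eta_m)$ contains all positive semidefinite tuples and is spectrahedral, as proved in \cite{Sra}.
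\end{remark}

\section{Open problems}

\subsection{Eigenvalues}
Theorem~\ref{thm:schurhorn} replaces a matrix by diagonal matrices in the same hyperbolicity cone, but it does not control their spectra. Our arguments therefore do not decide the conjectures of \cite{BKSSS} on the Schur--Horn property and on spectral containment. For which closed permutation invariant sets $K\subseteq\R^n$, besides the cones $H(e_k)$, can linear inequalities among the principal minors of matrices with spectrum in $K$ be tested on diagonal matrices?

\subsection{Size of the pencils}
The lift in Theorem~\ref{thm:cone} has at most $\sum_{j\le k}\binom nj$ pairs of conditions, which is polynomial in $n$ for fixed $k$. Starting from a pencil of size $s$ for $H(p)$, our elimination bounds the size of a pencil for $H(P)$ only by $(s+n)^{2^n}$. What is the true order of growth?

\subsection{Duality}
The dual $p^*(x)=x_1\cdots x_n\,p(1/x_1,\dots,1/x_n)$ is again stable. The operator $p\mapsto p^*$ is not homogeneous in our sense, so Theorem~\ref{thm:preservers} does not apply to it. If $H(p)$ is spectrahedral, must $H(p^*)$ be spectrahedral?

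\end{document}
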